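# Bayes and MDL estimates of Markov order: where do they overfit?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The order of a Markov chain can be estimated by maximum marginal likelihood, by a posterior distribution, or by minimum description length. Csiszár and Shields showed that, without a bound on the order, these methods can fail when the data are independent and uniform. We prove that this is the only failure of the Krichevsky–Trofimov and normalized maximum likelihood estimators: with no bound, both are strongly consistent at every other irreducible chain. The posterior on the order is consistent at every other chain of positive entropy, whatever the tail of the prior. The posterior on the transition probabilities is consistent at every other stationary ergodic process. At the exceptional process, on an alphabet of size $a$, the posterior is consistent in probability if and only if the prior weight of order $k$ is $o(a^{-k(a-1)/4})$.

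## 1 Introduction and motivation

A natural way to choose the order of a Markov chain is to put a Dirichlet prior on the transition probabilities of each order and compare marginal likelihoods. Maximizing over the order is an empirical Bayes (EB) procedure. With Dirichlet parameters $1/2$ it is also the minimum description length (MDL) rule based on the code of Krichevsky and Trofimov (1981), abbreviated KT. A second MDL rule uses the normalized maximum likelihood (NML) code of Shtarkov (1987). Since the marginal likelihood already penalizes complexity, one hopes that these rules need no upper bound on the order.

The known results fall into three groups.

* With a prior on the order, consistency holds for almost every value of the transition probabilities; see Barron, Rissanen and Yu (1998). The argument does not identify the exceptional set.
* Csiszár and Shields (2000) proved that this set is not empty. For independent uniform letters, the Bayes estimator diverges when the prior on the order decays slowly. By contrast, they proved that its approximation BIC is consistent at every irreducible chain.
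* Csiszár (2002) recovered consistency of the two MDL rules by restricting the order, to $o(\log n)$ for one rule and to $\tau\log_a n$, $\tau<1$, for the other. Csiszár and Talata (2006) treated context trees of depth $o(\log n)$. Van Handel (2011) obtained small penalties under a logarithmic restriction.

This leaves the question of which chains defeat the unrestricted rules. To our knowledge it has remained open, even for a biased coin. We answer it, and we also determine which priors repair the failure.

The guiding idea comes from Petrone, Rousseau and Scricciolo (2014). They bound the maximized marginal likelihood from below by its value at one fixed hyperparameter, and they control all other hyperparameters by a uniform upper bound. In regular parametric models they find a dichotomy. The EB choice is well behaved when the prior density at the truth stays bounded, and it is pathological when a boundary hyperparameter turns the prior into a point mass at the truth.

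Here the hyperparameter is the order $k$, and the boundary is $k=\infty$. For large $k$ no context is seen twice, so every letter is predicted by the prior mean. The prior then acts as a point mass at one i.i.d. law, which should be the only exception. The uniform likelihood ratio condition of Petrone et al. fails in our setting, because a chain of high order fits the data perfectly. We replace it by a bound that charges each model for every new context it meets.

The closest earlier dichotomy is in binary regression. Diaconis and Freedman (1993, 1995) showed that hierarchical Bayes estimates can fail only at the constant regression function $1/2$, and they located the critical exponential decay of the prior. Coram and Lalley (2006) proved consistency away from $1/2$ for random step functions. In those papers the covariates are generated separately from the responses. Here the covariates are the earlier responses, and Section 2 assumes only stationarity and ergodicity.

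### 1.1 General context and notation

Let $A$ be an alphabet of size $a\ge2$, and let $P$ be a stationary ergodic law of $(X_t)_{t\in\mathbb Z}$ on $A^{\mathbb Z}$. We observe $X_{1:n}$. Write $p_n$ for its probability under $P$, and $P_t$ for the conditional law of $X_t$ given $X_{1:t-1}$. Let $h_k$ be the conditional entropy of $X_0$ given $X_{-k:-1}$, so that $h_k$ decreases to the entropy rate $h$. The *order* $k_0$ is the least $k$ with $h_k=h$. It is finite exactly when $P$ is an irreducible Markov chain of finite order.

Fix $\alpha\in(0,\infty)^A$, and put $|\alpha|=\sum_b\alpha_b$ and $\mu=\mu(\alpha)=\alpha/|\alpha|$. In the model of order $k$, the rows $\theta_s$, $s\in A^k$, are independent Dirichlet$(\alpha)$ vectors. The first $k$ letters are i.i.d. with law $\mu$. For $t>k$, the letter $X_t$ has law $\theta_s$, where $s=X_{t-k:t-1}$ is the *context* at time $t$.

Let $N_t(s,b)$ count the times in $(k,t]$ with context $s$ and letter $b$, and let $N_t(s)=\sum_bN_t(s,b)$. We drop the index when $t=n$. The marginal likelihood is

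$$
m_k=m_k(\alpha)=\prod_{t=1}^nq_{k,t}(X_t),\qquad
q_{k,t}(b)=\frac{N_{t-1}(s,b)+\alpha_b}{N_{t-1}(s)+|\alpha|}\quad(t>k),
$$

with $q_{k,t}=\mu$ for $t\le k$. We call $t$ a *first visit* for order $k$ if $t\le k$ or if its context has not occurred before. At every first visit, $q_{k,t}=\mu$.

We study three procedures. Ties always go to the smallest order.

* The **EB order** $\hat k_n$ maximizes $m_k(\alpha)$ jointly over $k\ge0$ and $\alpha$ in a compact set $\mathcal A\subset(0,\infty)^A$. The maximum is attained because $m_k=m_n$ for $k\ge n$. The KT estimator is the case $\mathcal A=\{(1/2,\dots,1/2)\}$.
* The **hierarchical posterior** $\Pi(\cdot\mid X_{1:n})$ uses a fixed $\alpha$ and prior probabilities $w_k$ on the order.
* The **NML order** maximizes $\mathrm{ML}_k/\Sigma_k$ over $k\ge0$, where
$$
\mathrm{ML}_k=\prod_{s,b}\Big(\frac{N(s,b)}{N(s)}\Big)^{N(s,b)},\qquad
\Sigma_k=\sum_{x\in A^n}\mathrm{ML}_k(x).
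$$
Both $\mathrm{ML}_k$ and $\Sigma_k$ are nondecreasing in $k$.

Let $m(s)$ and $\mathrm{ML}(s)$ be the factors contributed by a visited context $s$. Stirling's formula gives, uniformly in the counts and in $\alpha\in\mathcal A$,

$$
\log\frac{m(s)}{\mathrm{ML}(s)}=\sum_{b:\,N(s,b)\ge1}\big(\alpha_b-\tfrac12\big)\log N(s,b)-\big(|\alpha|-\tfrac12\big)\log N(s)+O(1).\tag{1.1}
$$

Together with the ergodic and Shannon–McMillan–Breiman theorems, this shows that for fixed $k$, almost surely and uniformly in $\alpha\in\mathcal A$,

$$
-\tfrac1n\log m_k\to h_k,\qquad-\tfrac1n\log\mathrm{ML}_k\to h_k,\qquad-\tfrac1n\log p_n\to h.\tag{1.2}
$$

"Eventually" means $P$-almost surely for all large $n$. The positive constants $c,C$ may change from line to line and never depend on $n$ or $k$. The norm $\|\cdot\|$ is the $\ell_1$ norm.

Section 2 gives the basic bound and treats general ergodic processes. Section 3 concerns the order, first in the non-degenerate and then in the degenerate case. Section 4 discusses what remains open. The longer proofs are in the Appendix.

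## 2 Consistency for stationary ergodic processes

### 2.1 A uniform bound on the marginal likelihood

For probability vectors $p,q$, let $\rho(p,q)=1-\sum_b\sqrt{p(b)q(b)}$, and define

$$
H_k=H_k(\alpha)=\sum_{t=1}^n\rho(P_t,q_{k,t}).
$$

**Proposition 2.1.** *For all $n,k,\alpha$,*

$$
\mathbb E\big[(m_k/p_n)^{1/2}e^{H_k}\big]\le1.\tag{2.1}
$$

*Moreover, eventually, for all $k\ge0$ and $\alpha\in\mathcal A$,*

$$
m_k(\alpha)/p_n\le n^Ce^{-2H_k(\alpha)}.\tag{2.2}
$$

*Proof.* Given $X_{1:t-1}$, the mean of $\{q_{k,t}(X_t)/P_t(X_t)\}^{1/2}$ is $1-\rho(P_t,q_{k,t})\le e^{-\rho(P_t,q_{k,t})}$. Iterating gives (2.1).

The maps $\alpha\mapsto\log q_{k,t}(b)$ are uniformly Lipschitz on $\mathcal A$, so $\log m_k$ and $H_k$ are $Cn$-Lipschitz. It therefore suffices to prove (2.2) for $k\le n$ and for $\alpha$ in a $1/n$-net with at most $Cn^a$ points. Apply Markov's inequality to (2.1) at level $n^{a+3}$, then a union bound and the Borel–Cantelli lemma. ∎

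**Remark 2.1.** Inequality (2.1) is the classical Hellinger supermartingale; see Jacod and Shiryaev (2003, Chapter IV), and Walker (2004) for related martingale arguments in Bayesian consistency. We use it through one observation. Each first visit adds $\rho(P_t,\mu)$ to $H_k$, and later predictions cannot cancel that term. No estimate of the frequencies of long contexts is needed.

### 2.2 Consistency of the posterior

Let $g_t$ be the conditional law of $X_t$ given the whole past. For a transition matrix $\theta$ of order $k$, consider the loss

$$
L_n(\theta)=\frac1n\sum_{t=1}^n\big\|\theta_{X_{t-k:t-1}}-g_t\big\|.
$$

**Theorem 2.1.** *Fix $\alpha$. Let $P$ be any stationary ergodic law other than the i.i.d. law with marginal $\mu(\alpha)$. Then the posterior mean of $L_n(\theta)$ tends to zero almost surely in both of the following cases:*

1. *the posterior is the EB posterior of order $\hat k_n$;*
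2. *the posterior is hierarchical, and $w_k>0$ for infinitely many $k$.*

The proof is in Section 5.1. The theorem requires no mixing rate, no continuity or positivity of $g_t$, and no condition on the decay of $w_k$.

## 3 Asymptotic behaviour of the selected order

From now on $k_0<\infty$. Let $S_k$ be the set of words of length $k$ with positive probability. For $k\ge k_0$ and $s\in S_k$, let $\theta^0_s$ be the true row, and put

$$
\gamma_s(\alpha)=\frac{\#\{b:\theta_s^0(b)>0\}-1}{2}+\sum_{b:\,\theta^0_s(b)=0}\alpha_b,\qquad
\Gamma_k(\alpha)=\sum_{s\in S_k}\gamma_s(\alpha).
$$

For the KT prior, $\Gamma_k=|S_k|(a-1)/2$.

We begin with an informal argument. For fixed $k\ge k_0$, Laplace's method gives $m_k/p_n\approx n^{-\Gamma_k}$. A larger order can therefore win only if its loss against $p_n$ is at most logarithmic in $n$. If some true row differs from $\mu$, each new context with that row costs a fixed amount, and there are far more than $\log n$ such contexts. If every true row equals $\mu$, new contexts cost nothing, and a sufficiently high order has $m_k=p_n$.

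### 3.1 Non-degenerate case

**Theorem 3.1.** *Let $P$ have finite order $k_0$.*

1. *If $P$ is not i.i.d. with marginal in $\{\mu(\alpha):\alpha\in\mathcal A\}$, then $\hat k_n=k_0$ eventually.*
2. *If in addition $h>0$, then almost surely, uniformly in $\alpha\in\mathcal A$,*
$$
\max_{k\ne k_0}\frac{m_k(\alpha)}{m_{k_0}(\alpha)}=n^{-\Delta(\alpha)+o(1)},\qquad
\Delta=\Gamma_{k_0+1}-\Gamma_{k_0}\ge c.
$$
*Consequently $\Pi(k_0\mid X_{1:n})\to1$ almost surely, for each $\alpha\in\mathcal A$ and every prior with $w_{k_0}>0$.*
3. *If $P$ is i.i.d. with marginal $\mu(\alpha)$ for some $\alpha\in\mathcal A$, then $\hat k_n\to\infty$ almost surely.*

**Theorem 3.2.** *Let $P$ have finite order $k_0$. The unrestricted NML order is eventually equal to $k_0$ if and only if $P$ is not the uniform i.i.d. law.*

The proofs are in Sections 5.2–5.4. Zero transition probabilities and periodic chains are allowed.

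**Remark 3.1.** For fixed $\alpha$, under the assumptions of part 2, the EB and hierarchical posteriors of $(k,\theta)$ merge in total variation. Indeed, their distance is eventually $1-\Pi(k_0\mid X_{1:n})$.

**Remark 3.2.** Estimating the Dirichlet parameters enlarges the exceptional set, which consists exactly of the i.i.d. laws whose marginal is an available prior mean. This is the counterpart of the warning in Petrone et al. (2014) against families of priors that can collapse onto the truth.

### 3.2 Degenerate case

Now let the prior be symmetric, so that $\mu$ is uniform, and put $\kappa=(a-1)/4$.

**Theorem 3.3.** *Let $P$ be the uniform i.i.d. law, let $\alpha$ be fixed and symmetric, and let $w_0>0$.*

1. *$\Pi(0\mid X_{1:n})\to1$ in probability if and only if $w_k=o(a^{-\kappa k})$.*
2. *If $w_k\le r^k$ for all large $k$, with $r<a^{-\kappa}$, then $\Pi(0\mid X_{1:n})\to1$ almost surely. If $w_k\ge r^k$ for all large $k$, with $r>a^{-\kappa}$, then $\Pi(0\mid X_{1:n})\to0$ almost surely.*
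3. *The maximizer of $m_k$ over $k\le\tau\log_an$ is eventually zero if $\tau<2$, and eventually positive if $\tau>2$.*

The threshold comes from the birthday problem. Contexts stop repeating near $k=2\log_an$, and there the weight $a^{-\kappa k}$ matches the factor $n^{-(a-1)/2}$ paid by order zero. This mechanism also appears in the regression problem of Diaconis and Freedman (1995).

**Corollary 3.1.** *Let $\alpha$ be symmetric, and let $w$ have infinite support with $w_0>0$. The posterior mean of $L_n$ tends to zero in probability at every stationary ergodic law if and only if $w_k=o(a^{-\kappa k})$.*

Both results are proved in Section 5.5.

### 3.3 Example: binary sequences

Take $a=2$ and the KT prior. For a biased coin with both outcomes possible, the best competitor of order zero has Bayes factor $n^{-1/2+o(1)}$, even when all orders compete. For a fair coin, the unrestricted estimator diverges.

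The restriction $k\le\tau\log_2n$ gives strong consistency at every irreducible binary chain when $0<\tau<2$, and the constant $2$ cannot be increased. A geometric prior $w_k\propto r^k$ is consistent at every stationary ergodic process, in the sense of Corollary 3.1, exactly when $r<2^{-1/4}$.

## 4 Final remarks

The example of Csiszár and Shields is an isolated one, and it is the degenerate case of the empirical Bayes dichotomy. Away from it, the marginal likelihood controls the order with no help from a cutoff or from the tail of the prior.

Our statements are pointwise in $P$, and we make no claim of uniformity near the exceptional law. The loss in Theorem 2.1 is measured along the observed path. We have not determined the exact condition for almost sure convergence at the critical decay in Theorem 3.3, nor the threshold for asymmetric priors. Unweighted maximization over all context trees is a different problem, since there are too many trees for the union bound in Proposition 2.1.

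## 5 Appendix

### 5.1 Proof of Theorem 2.1

Let $g_t^\ell$ be the conditional law of $X_t$ given $X_{t-\ell:t-1}$, and let $\delta_\ell=\mathbb E\|g_0-g_0^\ell\|$. Pinsker's inequality gives $\delta_\ell\le\{2(h_\ell-h)\}^{1/2}\to0$.

For $t>\ell$ we have $\|P_t-g_t\|\le\sup_{j\ge\ell}\|g^j_t-g_t\|$. The mean of this supremum tends to zero with $1/\ell$, by martingale convergence. The ergodic theorem then gives $n^{-1}\sum_{t\le n}\|P_t-g_t\|\to0$ almost surely.

*Reduction.* For $\eta>0$, let $\mathcal K_n=\{k:m_k\ge p_ne^{-\eta n}\}$. By (1.2), every sufficiently large fixed $k$ satisfies $m_k\ge p_ne^{-\eta n/2}$ eventually. Hence $\hat k_n\in\mathcal K_n$ eventually. In the hierarchical case, choosing such a $k$ with $w_k>0$ gives $\Pi(\mathcal K_n\mid X_{1:n})\to1$.

Since $L_n\le2$, it suffices to prove the following. For each $\varepsilon\in(0,1/2)$ there is $\eta>0$ such that, eventually, the posterior mean of $L_n$ given $k$ is at most $C\varepsilon$ for all $k\in\mathcal K_n$.

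Put $G_k=n^{-1}\sum_t\|q_{k,t}-g_t^\ell\|$. From (2.2), the inequality $\|p-q\|^2\le8\rho(p,q)$ and Cauchy–Schwarz, eventually

$$
\max_{k\in\mathcal K_n}G_k\le3\sqrt\eta+2\delta_\ell.\tag{5.1}
$$

By assumption, $\beta=\mathbb E\|g_0-\mu\|$ is positive, and the event $\{\|g_0-\mu\|\ge\beta\}$ has positive probability. By ergodicity, choose $J$ such that

$$
P(\|g_t-\mu\|<\beta\text{ for all }0\le t\le J)\le\varepsilon^2/4.
$$

Then choose $\ell$ large and $\eta$ small so that

$$
\frac{2(J+1)\delta_\ell}{\beta}\le\frac{\varepsilon^2}{12},\qquad
3\sqrt\eta+2\delta_\ell\le\min\Big\{\varepsilon^2,\frac{\beta\varepsilon^2}{8(J+1)a^J}\Big\}.\tag{5.2}
$$

Consider first a fixed $k<\ell$. It can belong to $\mathcal K_n$ infinitely often only if $h_k\le h+\eta$. Its posterior mean loss tends to $\delta_k$ by the ergodic theorem, and then $\delta_k\le\sqrt{2\eta}\le\varepsilon^2$. We may therefore assume $k\ge\ell$ and $k\in\mathcal K_n$.

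*There are few first visits.* Let $D$ be the number of first visits up to time $n$. Call $t$ *informative* if $\|g_t^\ell-\mu\|\ge\beta/2$. This property depends only on the preceding $\ell$ letters. By (5.2) and Markov's inequality, $[0,J]$ contains no informative time with probability at most $\varepsilon^2/3$. So eventually at most $\varepsilon^2n/2$ times $t\le n$ have no informative time in $[t,t+J]$.

Discard these times, as well as those in $(k-J,k]$ and $(n-J,n]$. For each remaining first visit $t$, let $t+j$ be the first informative time in $[t,t+J]$. If $t\le k-J$, map $t$ to $t+j$. If $t>k$, map it to the first visit of the context seen at time $t+j$.

In both cases the image is an informative first visit, because $k\ge\ell$. Each image has at most $(J+1)a^J$ preimages. Indeed, for $t>k$, the context at $t$ is determined by $j$, the context at $t+j$, and at most $j$ further letters. Each image contributes at least $\beta/2$ to $nG_k$. By (5.1) and (5.2), eventually

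$$
D\le\frac{\varepsilon^2n}{2}+2J+\frac{2(J+1)a^J}{\beta}\,nG_k\le\varepsilon^2n.\tag{5.3}
$$

*The posterior rows are accurate.* Fix a context $s$ with $N=N(s)\ge1/\varepsilon$. Let $v_s$ be the common value of $g^\ell_t$ at its visits. Let $q^{(j)}$ be the posterior mean of $\theta_s$ after $j$ visits.

Since $\|q^{(j+1)}-q^{(j)}\|\le2/(j+1)$, we have $\|q^{(N)}-q^{(j)}\|\le4\varepsilon$ whenever $(1-\varepsilon)N\le j<N$. There are at least $\varepsilon N/2$ such integers. Averaging over them gives

$$
N\|q^{(N)}-v_s\|\le4\varepsilon N+\frac2\varepsilon\sum_{j<N}\|q^{(j)}-v_s\|.
$$

The Dirichlet variance formula bounds the posterior mean of $\|\theta_s-q^{(N)}\|$ by $\sqrt{a/N}$. Each context with fewer than $1/\varepsilon$ visits, and each time $t\le k$, contributes at most $2/\varepsilon$ to the sum of the losses.

Summing over contexts and using Cauchy–Schwarz, the posterior mean of $L_n$ is at most

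$$
\delta_\ell+o(1)+4\varepsilon+\frac{2G_k}{\varepsilon}+\sqrt{\frac{aD}{n}}+\frac{2D}{\varepsilon n}.
$$

By (5.1)–(5.3), this is eventually at most $(10+\sqrt a)\varepsilon$, uniformly in $k$. ∎

### 5.2 Orders of moderate size

In this subsection $k_0<\infty$ and $h>0$. Put

$$
k_n=\lceil3h^{-1}\log\log n\rceil.
$$

We have $|S_k|\ge e^{kh}$. Let $J$ be such that the chain can pass from any element of $S_{k_0}$ to any other in at most $J$ steps.

For $k\ge k_0$ and $s\in S_k$, consider the letters that follow successive occurrences of $s$. By the strong Markov property they are i.i.d. with law $\theta^0_s$, and independent of the path up to the first occurrence. This is a classical device; see Billingsley (1961). Let $\hat\theta_{s,N}$ be the empirical law of the first $N$ of these letters, and set

$$
Y_s(j)=\max_{1\le N\le2^j}N\,\mathrm{KL}(\hat\theta_{s,N}\,\|\,\theta_s^0).
$$

The positive true transition probabilities are bounded away from zero. Bounding $\mathrm{KL}$ by the chi-square divergence, and applying Hoeffding's maximal inequality on each dyadic range of $N$, gives $P(Y_s(j)>x)\le2a(j+1)e^{-cx}$. Hence, for $j\ge2$,

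$$
\{\mathbb E\,Y_s(j)^4\}^{1/4}\le C\log j.\tag{5.4}
$$

Also $-\log P(X_{1:k})\le C(k+1)$. Therefore, for $k\le n\le2^j$,

$$
0\le\log\frac{\mathrm{ML}_k}{p_n}\le C(k+1)+\sum_{s\in S_k}Y_s(j)\,\mathbf 1\{s\text{ occurs in }X_{1:2^j}\}.\tag{5.5}
$$

**Lemma 5.1.** *Eventually the following hold.*

*(a) For $k_0\le k\le2\log_2n$, we have $\log(\mathrm{ML}_k/p_n)\le C|S_k|(\log n)^{3/4}$.*

*(b) For $k_0\le k\le k_n$ and $sb\in S_{k+1}$, we have $N(s,b)\ge n/(\log n)^C$.*

*(c) Uniformly in $k_0\le k\le k_n$ and $\alpha\in\mathcal A$,*

$$
\log(m_k/p_n)=-\Gamma_k\log n+O\big(|S_k|(\log n)^{3/4}\big).
$$

*Proof.* By (5.4) and the inequalities of Minkowski and Markov,

$$
P\Big(\sum_{s\in S_k}Y_s(j)>|S_k|j^{3/4}\Big)\le C(\log j)^4j^{-3}.
$$

The sum of these bounds over $k\le2j$ and $j\ge2$ is finite. The Borel–Cantelli lemma and (5.5) give (a).

For (b), cut time into blocks of length $J+k_n+1$. Given the past, a specified word of $S_{k+1}$ is completed in the next block with probability at least $c^{J+k_n+1}\ge(\log n)^{-C}$. Only a power of $\log n$ many words are involved. Chernoff's bound and the Borel–Cantelli lemma give (b).

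By (b), the right side of (1.1) equals $-\gamma_s\log n+O(\log\log n)$. The first $k$ letters contribute $O(k)$. Summing over $s$ and using (a) gives (c). ∎

### 5.3 Proof of Theorem 3.1

By (1.2), each order $k<k_0$ has marginal likelihood exponentially smaller than $m_{k_0}$. It remains to consider $k>k_0$.

*Zero entropy.* If $h=0$, the process is periodic and each context of length $k\ge k_0$ is always followed by the same letter $b$. After $j$ visits, that letter has predictive probability $(j+\alpha_b)/(j+|\alpha|)$, which increases with $j$. At each time, the context of length $k$ has had no more earlier visits than the context of length $k_0$. Hence $m_k(\alpha)\le m_{k_0}(\alpha)$, which proves part 1 in this case. Assume from now on that $h>0$.

*Orders $k_0<k\le k_n$.* The numbers $\gamma_s(\alpha)$ are bounded away from zero. For $k\ge k_0$, every word in $S_k$ has at least one left extension in $S_{k+1}$, with the same true row. Moreover $|S_{k+1}|>|S_k|$, since some row has two positive entries. Thus $\Gamma_k$ is strictly increasing, and

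$$
\Gamma_k-\Gamma_{k_0}\ge c\,(|S_k|-|S_{k_0}|)\ge c\,|S_k|.
$$

Lemma 5.1(c) gives, uniformly in this range and in $\alpha$,

$$
\log(m_k/m_{k_0})=-(1+o(1))(\Gamma_k-\Gamma_{k_0})\log n.\tag{5.6}
$$

This step does not use the assumption of part 1.

*Orders $k>k_n$.* Under the assumption of part 1, compactness gives $c>0$ with the following property: for every $\alpha\in\mathcal A$, some $u\in S_{k_0}$ satisfies $\rho(\theta_u^0,\mu(\alpha))\ge c$.

Each word of $S_{k_n-J}$ can be extended to the right by some $j\le J$ letters so that it ends in $u$. It can then be extended to the left to a word of $S_{k_n}$. The result and $j$ determine the original word. So at least

$$
|S_{k_n-J}|/(J+1)\ge c(\log n)^3
$$

words of $S_{k_n}$ end in $u$. By Lemma 5.1(b), all of them occur as contexts.

A first visit for order $k_n$ is also a first visit for every larger order. Hence $H_k(\alpha)\ge c(\log n)^3$ for all $k\ge k_n$ and all $\alpha\in\mathcal A$. By (2.2), eventually

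$$
\sup_{k\ge k_n}\ \sup_{\alpha\in\mathcal A}\ m_k(\alpha)/p_n\le e^{-(\log n)^2}.
$$

Since $m_{k_0}/p_n\ge n^{-C}$, this and (5.6) give the estimate in part 2, and hence part 1. The posterior statement follows from

$$
1-\Pi(k_0\mid X_{1:n})\le w_{k_0}^{-1}\max_{k\ne k_0}m_k/m_{k_0}.
$$

*Part 3.* For the exceptional $\alpha$ we have $m_n(\alpha)=p_n$. Lemma 5.1(c) shows that $m_k/p_n\to0$ uniformly over $k\le k_n$ and $\mathcal A$. Thus $\hat k_n>k_n$ eventually. ∎

### 5.4 Proof of Theorem 3.2

Let $d_k=a^k(a-1)$. Formula (1.1) with $\alpha_b=1/2$ gives $\Sigma_{k_0}\le Cn^{d_{k_0}/2}$. Hence

$$
\mathrm{ML}_{k_0}/\Sigma_{k_0}\ge c\,p_n\,n^{-d_{k_0}/2}.\tag{5.7}
$$

Orders below $k_0$ are excluded by (1.2). If $h=0$, then $\mathrm{ML}_k=1$ for all $k\ge k_0$, and monotonicity of $\Sigma_k$ finishes the proof. Assume $h>0$.

*A lower bound for the normalizer.* Fix $\eta\in(0,1/8)$, and put $k'=\lfloor(1-5\eta)\log_an\rfloor$. We claim that, for large $n$ and all $k\le k'$,

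$$
\log\Sigma_k\ge\frac{d_k}{2}\big\{(1-4\eta)\log n-k\log a\big\}\ge\frac{\eta d_k}{2}\log n.\tag{5.8}
$$

The proof is a packing argument in the manner of Rissanen (1986). Consider chains of order $k$ with a uniform initial block and all transition probabilities at least $a^{-1-\eta}$. Given the past, each block of $k+1$ letters begins with a specified word of length $k$ with probability at least $a^{-k}n^{-\eta}$.

Put $\nu=\lfloor a^{-k}n^{1-2\eta}\rfloor$ and $\zeta=n^{\eta/2}\nu^{-1/2}$. Let $E_\theta$ be the event that every context $s$ has at least $\nu$ visits, and that the letter frequencies after its first $\nu$ visits are within $\zeta$ of $\theta_s$ in each coordinate. Since $\nu\ge n^{3\eta}/2$, the bounds of Chernoff and Hoeffding give $P_\theta(E_\theta)\ge1/2$ for large $n$, uniformly in $k$ and $\theta$.

Let the first $a-1$ coordinates of each row range over a grid of mesh $3\zeta$. There are at least $(c/\zeta)^{d_k}$ admissible matrices, and their events $E_\theta$ are disjoint. Since $\mathrm{ML}_k$ dominates each of their likelihoods, $\Sigma_k\ge\frac12(c/\zeta)^{d_k}$. This proves (5.8).

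If $P$ is uniform and i.i.d., order $n$ has NML value $a^{-n}=p_n$. Order zero has value $o(p_n)$, by (5.8) and Lemma 5.1(a), so the estimator is inconsistent.

Suppose now that $P$ is not uniform and i.i.d. Then $h<\log a$. Choose an integer $K$ with $(1-a^{-K})\log a>h$, and put $k''=\lceil\log_an\rceil+K$.

*Orders $k_0<k\le k'$.* Lemma 5.1(a) gives $\log(\mathrm{ML}_k/p_n)=o(d_k\log n)$ uniformly. If $\eta d_k\ge4d_{k_0}$, the second bound in (5.8) shows that the NML value is eventually below the right side of (5.7). For the finitely many other $k$, use the first bound in (5.8), together with $d_k\ge2d_{k_0}$ and $\eta<1/8$.

*Orders $k'<k\le k''$.* Some true row is not uniform. So from every state, the law of the next $J+1$ letters is not uniform, and its Hellinger affinity with the uniform law is at most $1-c$. Iterating, there is $\delta>0$, depending only on $P$, such that

$$
\sum_{s\in A^k}P(s)^{1/2}\le Ca^{k(1/2-2\delta)}.
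$$

The expected number of distinct words of length $k''$ in the sample is therefore at most

$$
\sum_s\min\{1,nP(s)\}\le\sqrt n\sum_sP(s)^{1/2}\le Cn^{1-2\delta}.
$$

In (5.5), each $Y_s(j)$ is independent of the indicator multiplying it. Apply (5.4), Markov's inequality and the Borel–Cantelli lemma with $k=k''(2^j)$. Monotonicity of $\mathrm{ML}_k$ in $k$ then gives, eventually,

$$
\max_{k\le k''}\log(\mathrm{ML}_k/p_n)\le n^{1-\delta}.
$$

On the other hand, $\log\Sigma_k\ge\log\Sigma_{k'}\ge n^{1-5\eta}$ by (5.8). Taking $\eta<\delta/5$ from the start excludes this range.

*Orders $k>k''$.* Let $T$ be the number of times whose context also occurs at another time. Use a deterministic row for each context seen once and uniform rows for the others. This shows that $\mathrm{ML}_k\ge a^{-T}$.

Under the uniform law, two contexts at distinct times coincide with probability $a^{-k}$, even when they overlap. Hence the mean of $T$ under that law is at most $n^2a^{-k}\le na^{-K}$. Jensen's inequality gives $\Sigma_k\ge a^{n(1-a^{-K})}$. Since $\mathrm{ML}_k\le1$, the choice of $K$ and (1.2) exclude these orders too. ∎

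### 5.5 Proof of Theorem 3.3 and Corollary 3.1

Let $P$ be uniform and i.i.d. Write $B_k=m_k/p_n$, and let $R_k$ be the number of contexts of length $k$ visited at least twice. We use three facts.

First, at the second visit to a context, the predictive law is at a fixed positive distance from the uniform law. Thus

$$
H_k\ge cR_k.\tag{5.9}
$$

Second, $B_k=1$ when $R_k=0$, and $P(R_k>0)\le n^2a^{-k}$.

Third, (1.1) shows that eventually $B_0$ is within constant factors of $n^{-2\kappa}\mathrm{ML}_0/p_n$. The quantity $\log(\mathrm{ML}_0/p_n)$ is nonnegative and is bounded by Pearson's statistic, whose mean is $a-1$. With Lemma 5.1(a), this gives

$$
cn^{-2\kappa}\le B_0\le n^{-2\kappa+o(1)}\ \text{ eventually},\qquad B_0=O_P(n^{-2\kappa}).\tag{5.10}
$$

Put $k^\circ=\lceil1.6\log_an\rceil$ and $k^*=\lceil2\log_an\rceil$.

**Lemma 5.2.** *There is an event $E_n$ of probability $1-O(n^{-1/5})$ on which no context of length $k^\circ$ is visited three times and $R_k\ge(\log n)^3$ for $k_n\le k\le k^\circ$. Moreover, for $k^\circ<k\le k^*$,*

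$$
P\big(E_n\cap\{R_k<cn^2a^{-k}\}\big)\le Ca^k/n^2.
$$

*Proof.* Consider three times and their contexts of length $k^\circ$. If one of the two gaps is at least $k^\circ$, the contexts coincide with probability $a^{-2k^\circ}$. There are at most $n(k^\circ)^2$ other triples, and each coincides with probability at most $a^{-k^\circ}$. The total is $O(n^{-1/5})$.

Next, cut $X_{1:n-1}$ into disjoint blocks of length $k^\circ$, and fix $u\in A^{k_n}$. Outside an event of probability at most $\exp(-n^{0.9})$, at least $n^{0.9}$ blocks end in $u$. Given the last $k_n$ letters of all blocks, the remaining parts of these blocks are independent and uniform on at most $an^{1.6}$ values. They are all distinct with probability at most $\exp(-cn^{0.2})$.

A union bound shows that every $u$ ends some repeated context of length $k^\circ$, outside an event of probability $O(n^{-1/5})$. Taking suffixes gives $R_k\ge a^{k_n}\ge(\log n)^3$ for $k_n\le k\le k^\circ$.

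For $k^\circ<k\le k^*$, let $V$ count the pairs $(t,t')$ with equal contexts, where $n/6<t\le n/3$ and $2n/3<t'\le n$. On $E_n$ we have $R_k\ge V$. Also $\mathbb EV\asymp n^2a^{-k}$.

Each pair imposes $k$ equalities between letters. Represent them as edges joining the left range of positions to the right range. For two pairs with different shifts $t'-t$, the $2k$ edges form a forest. Indeed, a cycle would alternate between the two shifts and have nonzero total displacement. The two events are therefore independent.

Two pairs with the same shift and offset $i<k$ have joint probability $a^{-k-i}$, and they are independent for larger offsets. Hence $\operatorname{Var}V\le3\,\mathbb EV$. Chebyshev's inequality completes the proof. ∎

Fix $\varepsilon>0$. Apply Lemma 5.2 along powers of two, and use that $R_k$ is nondecreasing in $n$. The Borel–Cantelli lemma gives, eventually, $R_k\ge c(\log n)^3$ for all $k_n\le k\le(2-\varepsilon)\log_an$. Combining (2.2), (5.6), (5.9) and (5.10),

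$$
\max_{1\le k\le(2-\varepsilon)\log_an}B_k/B_0\to0\quad\text{almost surely}.\tag{5.11}
$$

The Borel–Cantelli lemma along powers of two also gives

$$
B_k=1\quad\text{for all }k\ge(2+\varepsilon)\log_an,\ \text{ eventually}.\tag{5.12}
$$

*Part 3* follows from (5.10)–(5.12).

*Part 2.* Suppose that $w_k\le r^k$ for large $k$, with $r<a^{-\kappa}$. For small $\varepsilon>0$ and each power of two $N$, the process

$$
n\mapsto\sum_{k>(2-\varepsilon)\log_aN}w_kB_k
$$

is a nonnegative martingale with mean at most $CN^{-2\kappa-2\varepsilon}$. By the maximal inequality, it ever exceeds $N^{-2\kappa-\varepsilon}$ with probability at most $CN^{-\varepsilon}$. Apply the Borel–Cantelli lemma, and take $N\le n<2N$. With (5.10) and (5.11), this gives $\Pi(0\mid X_{1:n})\to1$ almost surely.

If instead $w_k\ge r^k$ with $r>a^{-\kappa}$, take $k=\lceil(2+\varepsilon)\log_an\rceil$. By (5.10) and (5.12), the posterior odds of $k$ against zero are at least $r^kn^{2\kappa-o(1)}$. They diverge when $\varepsilon$ is small.

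*Part 1, sufficiency.* Suppose that $w_k=o(a^{-\kappa k})$, and fix an integer $I\ge1$. The orders $1\le k\le k^\circ$ are negligible by (5.11). For the highest orders,

$$
\mathbb E\sum_{k>k^*-I}w_kB_k=\sum_{k>k^*-I}w_k=o(n^{-2\kappa}).
$$

Let $F_n$ be the event that $R_k\ge ca^{k^*-k}$ for all $k^\circ<k\le k^*-I$. Lemma 5.2 gives $P(F_n)\ge1-Ca^{-I}-o(1)$. By (2.1), (5.9) and subadditivity of the square root,

$$
\mathbb E\Big[\mathbf 1_{F_n}\Big(\sum_{k^\circ<k\le k^*-I}w_kB_k\Big)^{1/2}\Big]
\le\sum_{k^\circ<k\le k^*-I}w_k^{1/2}\exp(-ca^{k^*-k})=o(n^{-\kappa}).
$$

The last step uses $\sum_ia^{\kappa i/2}\exp(-ca^i)<\infty$. Let $n\to\infty$ and then $I\to\infty$. By (5.10), the posterior odds against order zero tend to zero in probability.

*Part 1, necessity.* Suppose that $w_k\ge ca^{-\kappa k}$ for infinitely many $k$. For these $k$, take $n=\lfloor a^{k/2}/2\rfloor$. With probability at least $3/4$ we have $R_k=0$, and hence $B_k=1$. The posterior odds of $k$ against zero are then at least $c/(n^{2\kappa}B_0)$. Since $n^{2\kappa}B_0$ is bounded in probability, these odds do not tend to zero in probability. ∎

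*Proof of Corollary 3.1.* Theorem 2.1 covers every law except the uniform i.i.d. law. At that law, the posterior mean loss given $k=0$ tends to zero. The orders $1\le k\le k^\circ$ have vanishing posterior mass, by (5.11).

On $E_n$, for every $k>k^\circ$, each row has been updated by at most two observations. Its posterior mean distance from $\mu$ is then bounded below by a positive constant, and so is the posterior mean of $L_n$ given $k$. The posterior mean loss therefore tends to zero in probability exactly when $\Pi(0\mid X_{1:n})\to1$ in probability. Theorem 3.3 gives the result. ∎
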